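\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sJ}{\mathsf J}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Unstable dispersive shocks in Quantum Hydrodynamics]{Unstable dispersive shocks in Quantum Hydrodynamics with viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider shock profiles for the 1-D Quantum Hydrodynamics system with linear viscosity and pressure $\rho^\gamma$. For every $\gamma\geq 3/2$ except the integrable value $\gamma=2$, we exhibit Lax shocks with subsonic end states whose profiles are spectrally and nonlinearly unstable as soon as the viscosity $\mu$ is small compared with the dispersion. The essential spectrum is stable, but there are at least $c/\mu$ unstable eigenvalues. They correspond to sound waves which are trapped by Bragg reflection in the train of dark solitons inside the shock, and which are amplified by the viscosity.
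\end{abstract}

\maketitle

\section{Introduction}
This paper addresses the question whether large dispersive shocks are stable for the Quantum Hydrodynamics system with linear viscosity
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\rho_t+m_x=0,\\[1mm]
m_t+\Big(\dfrac{m^2}{\rho}+\rho^\gamma\Big)_x=\epsilon\mu m_{xx}+\epsilon^2k^2\rho\Big(\dfrac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x .
\end{array}\right.
\end{equation}
Here $\rho>0$ is the density, $m$ is the momentum, and $\epsilon,\mu,k$ are positive constants. The last term comes from the Bohm potential. When $\mu/k$ is small, a shock profile is a long, slowly modulated wave train, with small oscillations at one edge and dark solitons at the other.

Dispersive shocks go back to \cite{Sag,GP}; see \cite{Hoefer} for their modulation theory in Eulerian fluids. For \eqref{sys}, Lattanzio, Marcati and Zhelyazov \cite{LMZ} constructed monotone and oscillatory profiles, proved that the essential spectrum is stable if the end states are subsonic, and bounded the possible unstable eigenvalues. Their computations \cite{LMZ2} detected none. Existence for all $\mu,k>0$ was obtained in \cite{Z1}, and Folino, Plaza and Zhelyazov \cite{FPZ} proved spectral stability for weak monotone shocks. For capillary fluids see \cite{Hum,FLP}. Stability of oscillatory profiles is known for the KdV--Burgers equation with moderate dispersion \cite{BBHY,CEKS}. In the opposite direction, Pego, Smereka and Weinstein \cite{PSW} found numerically oscillatory instabilities of generalized KdV--Burgers fronts, connected with the instability of the solitary wave.

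We prove that subsonic end states do not ensure stability, for the whole range $\gamma\geq3/2$, $\gamma\neq2$. This includes the value $\gamma=3/2$ used in the computations of \cite{LMZ,LMZ2}, and the values $5/3$ and $3$ of Fermi gases. Precisely, consider any Lax shock with density ratio $5$ and subsonic end states. If $\mu/k$ is small, its profile has at least $ck/\mu$ unstable eigenvalues (Theorem~\ref{main}) and is orbitally unstable (Corollary~\ref{cor}). To our knowledge, no instability of a shock profile of \eqref{sys} with subsonic end states has been proved in the published literature.

The mechanism differs from that of \cite{PSW}, because here the inviscid soliton trains are spectrally stable. If $\gamma\ne2$, a dark soliton reflects a small part of a long sound wave, as is known in the physics literature \cite{Tak}. The spacing of the solitons varies slowly along the profile, so the Bragg condition holds in isolated zones, and two such zones form a cavity. We show that in a sufficiently strong shock the viscosity amplifies the sound in this cavity.

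The main difficulty is that the cavity is only a tiny part of the profile, and the remaining part could destroy its resonances. To exclude this we prove that all the periodic waves met along the profile are stable at low frequency; for the general theory see \cite{BNR,BMR,AR}. Then we apply Harnack's inequality to the logarithm of the Evans function, in the spirit of the passage from quasimodes to resonances in \cite{TZ}.

Section~\ref{sec:profile} describes the profiles. Section~\ref{sec:lin} contains the statement of the theorem and a flux identity for the linearized system. Section~\ref{sec:inviscid} studies the dark soliton and the periodic waves, and Section~\ref{sec:point} constructs the unstable eigenvalues.

\section{Profile equation}\label{sec:profile}
Throughout, $\gamma\geq3/2$ and $\gamma\neq2$. By reflection it suffices to consider 1-shocks, with end densities $P^-<P^+$. We measure densities in units of $P^+$, velocities in units of the sound speed $c_s(P^+)$, and lengths in units of $\epsilon k/(\sqrt2c_s(P^+))$. Writing $\mu$ for $\sqrt2\mu/k$, we obtain
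\begin{equation}\label{sys2}
\rho_t+m_x=0,\qquad m_t+\Big(\frac{m^2}{\rho}+\frac{\rho^\gamma}{\gamma}\Big)_x=\mu m_{xx}+\big(\rho(\ln\rho)_{xx}\big)_x .
\end{equation}
We take $P^+=1$ and $P^-=1/5$. A traveling wave with speed $s$ has the form $\rho=P(x-st)$, $m=sP+M$. The mass flux $M>0$, given by the Rankine--Hugoniot conditions, and the upstream sound speed $c_-$ satisfy
\[
M^2=\frac{1-5^{-\gamma}}{4\gamma},\qquad c_-=5^{(1-\gamma)/2},\qquad \frac{c_-^2}{M^2}=\frac{20\gamma}{5^\gamma-1}<3 .
\]
The Lax conditions $5M>c_-$ and $M<1$ hold. The end states are subsonic if and only if
\begin{equation}\label{subsonic}
|s+5M|<c_-,\qquad |s+M|<1 .
\end{equation}
Such speeds exist. Indeed, with $t=(1-c_-)/(1+c_-)$,
\[
\gamma=1+\frac{4}{\ln5}\operatorname{artanh}t\geq1+2.48\Big(t+\frac{t^3}3\Big)>(1+t)^2 ,
\]
so that $4M<2/\sqrt\gamma<1+c_-$. We fix $s$ as in \eqref{subsonic}. Then $s<-3M$, and we set
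\[
\nu=|s|\mu,\qquad \kappa=\sqrt{1-M^2},\qquad h=1-P,\qquad w=M/P .
\]
From now on $x$ denotes the traveling variable. The profile equation is
\begin{equation}\label{profile}
P''-\frac{P'^2}{P}-\nu P'=\frac{M^2h}{P}+\frac{P^\gamma-1}{\gamma}.
\end{equation}
Let
\[
g(P)=\frac{2(P^\gamma-1+\gamma h)}{\gamma(\gamma-1)h^2}=2\int_0^1(1-\theta)(1-\theta h)^{\gamma-2}d\theta,\qquad \Gamma(P)=Pg(P).
\]
Then $g(0)=2/\gamma$, $g(1)=1$, $\Gamma'>0$, and both $g'$ and $\Gamma''$ have the sign of $\gamma-2$. Moreover
\begin{equation}\label{Gamma}
\Gamma'=(\gamma-1)g+2(g-1)/h .
\end{equation}
We define the energy $E=E(P,P')$ by
\[
P'^2=R(P):=h^2(\Gamma(P)-M^2)-2EP^2 .
\]
Along \eqref{profile} we have $E'=-\nu P'^2/P^2$.

For $\nu=0$ the compact set $\mathcal K=\{P\leq1,\ E\geq0\}$ consists of the following \emph{inviscid orbits}. At $E=0$ there are the saddle $P=1$, with eigenvalues $\pm\kappa$, and its homoclinic loop, the dark soliton. The minimum $e$ of the soliton is given by $\Gamma(e)=M^2$. At the maximal energy $E_*$ there is the center $P=1/5$. For $0<E<E_*$ there is a periodic wave, with extrema $e_1<e_2$, period $L(E)$ and action $\cA(E)=\oint P'^2P^{-2}dx$.

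For $\nu>0$ the profile is the branch of the stable manifold of the saddle lying in $\mathcal K$. It tends to $1/5$ at $-\infty$, since $E$ is a Lyapunov function \cite{Z1}. Let $\nu$ be small, let $\dots<x_{-1}<x_0=0$ be the points where $P=1/5$ and $P'>0$, and put $E_n=E(x_n)$. On $x\geq0$ the profile converges exponentially, uniformly in $\nu$. On compact subsets of $(0,E_*)$,
\begin{equation}\label{drift}
E_{n+1}=E_n-\nu\cA(E_n)+O(\nu^2).
\end{equation}
Near the loop, each turn lowers $E$ by at least $c\nu$ and has length $O(|\ln E|)$. Near the center, each turn has bounded length and multiplies $E_*-E$ by at least $1+c\nu$. Hence, for $\nu\leq\eta\ll1$,
\begin{equation}\label{edges}
\nu\,\big|\{x\leq0:E\leq\eta\}\big|=O(\eta|\ln\eta|),\qquad
\nu\int_{E\geq E_*-\eta}\big(|P-P^-|+|P'|\big)dx=O(\sqrt\eta).
\end{equation}

\section{Linearization}\label{sec:lin}
Let $\mathcal L$ be the linearization of \eqref{sys2} about the profile, in the moving frame. By \eqref{subsonic} and \cite[Lemma 3]{LMZ}, its essential spectrum lies in $\{\Re\lambda\leq0\}$, and for $\Re\lambda>0$ each end state has two stable and two unstable spatial modes.

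\begin{theorem}\label{main}
Let $\gamma\geq3/2$, $\gamma\neq2$, and let $s$ satisfy \eqref{subsonic}. There are $\mu_0,c,C>0$ such that, for $0<\mu<\mu_0$, the operator $\mathcal L$ has at least $c/\mu$ distinct eigenvalues with
\[
c\mu\leq\Re\lambda\leq C\mu,\qquad c\leq\Im\lambda\leq C .
\]
The eigenfunctions are smooth and decay exponentially.
\end{theorem}

\subsection{System in integrated variables}
We write the perturbations of $\rho$ and of $m-s\rho$ as $v=\phi'$ and $\chi'$. The eigenvalue problem becomes
\begin{equation}\label{ev}
\begin{gathered}
\phi'=v,\qquad\chi'=-\lambda\phi,\\
v''-\Big(\frac{2P'}P+\nu\Big)v'+\Big(\frac{P'^2}{P^2}+w^2-P^{\gamma-1}\Big)v=\lambda(\chi-2w\phi+\mu v).
\end{gathered}
\end{equation}
This is a first order system for $Y=(\phi,v,v',\chi)$. A nonzero decaying solution with $\lambda\neq0$ gives an eigenfunction of $\mathcal L$. At an end state with $\mu=0$, the spatial exponents $k$ solve
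\begin{equation}\label{disp}
(\lambda+wk)^2=P^{\gamma-1}k^2-k^4 .
\end{equation}

\subsection{The flux identity}
For $\lambda\neq0$ and $P'\neq0$ we set
\[
Q=\frac{P'v'-P''v}{\lambda},\qquad\alpha=\frac v{P'},\qquad q_1=2M\alpha-\chi ,
\]
and we define $\beta$ and $q_2$ by
\begin{equation}\label{poly}
\phi=\alpha P+\beta,\qquad Q=q_2P^2+q_1P+M\beta .
\end{equation}
The map $Y\mapsto Z=(\alpha,\beta,q_1,q_2)$ is invertible. We identify $Z$ with the pair of polynomials $(\phi,Q)$ in \eqref{poly}. Since $P'$ solves the last equation of \eqref{ev} with zero right-hand side,
\[
(Q/P^2)'=\nu Q/P^2+P'(\chi-2w\phi+\mu v)/P^2 .
\]
Therefore $\alpha'=\lambda Q/P'^2$, $\beta'=-P\alpha'$, $q_1'=2M\alpha'+\lambda\phi$, and
\[
q_2'=-w\alpha'-\lambda\phi/P+(\nu Q+\mu P'v)/P^2 .
\]
We introduce the Hermitian forms, antilinear in the first argument, with
\[
[Z,Z]=2\Re(\bar q_2\beta-\bar\alpha q_1)+2M|\alpha|^2,\qquad
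\ee(Z,Z)=\frac{|Q|^2}{PP'^2}+\frac{|\phi|^2}{P}.
\]
The first is constant, of signature $(2,2)$. The system for $Z$ says that, for all $\tilde Z\in\mathbb C^4$,
\begin{equation}\label{canon}
[\tilde Z,Z']=-\lambda\,\ee(\tilde Z,Z)+\overline{\tilde\beta}\,(\nu Q+\mu P'v)/P^2 .
\end{equation}
For $\lambda=i\omega$ we have $\Re(\bar\alpha Q)=\Im(\bar vv')/\omega$. So
\[
[Z,Z]=2P^{-2}\Re\big(\bar\phi\,(Q+P\chi-M\phi)\big)-2\Im(\bar vv')/(\omega P)
\]
is smooth across the zeros of $P'$, and
\begin{equation}\label{flux}
[Z,Z]'=2\nu\,G,\qquad G=P^{-2}\,\Re\big(\bar\beta\,(Q+P'v/|s|)\big).
\end{equation}
The function $G$ is smooth as well:
\begin{equation}\label{Greg}
G=P^{-2}\Re\big(\bar\phi\,(Q+P'v/|s|)\big)-P^{-1}\big(\Im(\bar vv')/\omega+|v|^2/|s|\big).
\end{equation}

\section{The inviscid waves}\label{sec:inviscid}
In this section $\mu=0$. Solutions $Z$ are meromorphic in $x$, so we may go around the zeros of $P'$ in the complex plane. For $\lambda=0$ the solutions of \eqref{canon} are the constants. We put
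\[
H(\tilde Z,Z)=\fp\int\ee(\tilde Z,Z)\,dx ,
\]
the Hadamard finite part over one period, or over $\mathbb R$ for the soliton. There are no residues, since $P$ is even about its critical points and $Q'$ vanishes there. Thus finite parts equal contour integrals, and they can also be computed in the variable $P$. We use repeatedly that a finite part increases if the integrand is increased without changing its leading singularities.

Near the saddle we write $Z=a_0Z_0+a_+Z_++a_-Z_-+a_*Z_*$, where
\[
Z_0=(-h,\,-Mh^2),\qquad Z_\pm=(1,\,h(M\mp P)),\qquad Z_*=(0,\,-P).
\]
The only nonzero products are $[Z_0,Z_*]=1$ and $[Z_\pm,Z_\pm]=\pm2$. With $V_\pm=M\pm1$,
\begin{equation}\label{coords}
a_0=v/P',\qquad a_++a_-=\phi+hv/P',\qquad V_+a_++V_-a_-+a_*=\chi .
\end{equation}
The vector $Z_0$ is the translation mode, and $Z_\pm$ are the two sound waves.

\subsection{The dark soliton}
Let
\[
\cI[\psi]=-\frac\kappa2\fp\int_e^1\frac{\psi\,dP}{(\Gamma-M^2)^{3/2}} .
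\]
In this subsection $A=\cI[1]$, $B=\cI[g]$, $C=\cI[hg]$, $N=-\cI[\Gamma-M^2]>0$, and $D=C-B=N-M^2A$. Integration by parts gives $\cI[\Gamma']=1$ and $\cI[h\Gamma']=2N$. By \eqref{Gamma}, $(\gamma-1)C=2(N+A-B)$, and so
\begin{equation}\label{rel}
(\gamma+1)C=4N+2\kappa^2A,\qquad(\gamma+1)(A-B)=(\gamma-1)\kappa^2A+(\gamma-3)N .
\end{equation}
Along the soliton, using \eqref{Gamma} for the last formula,
\begin{gather*}
H(Z_0,Z_0)=-\frac{4C}\kappa,\qquad H(Z_0,Z_\pm)=\frac{4(B\mp MA)}\kappa,\\
H(Z_+,Z_-)=\frac{2(\gamma-1)B-4A-2}\kappa .
\end{gather*}
We shall see that $C>0$. The vectors $\hat Z_\pm=Z_\pm+C^{-1}(B\mp MA)Z_0$ are $H$-orthogonal to $Z_0$, and
\begin{equation}\label{varrho}
\varrho:=H(\hat Z_+,\hat Z_-)+\frac2\kappa=\frac{4(B-A)N}{\kappa C}.
\end{equation}
This number will measure the reflection of sound.

To measure the amplification, let $I=\int hP^{-1}dx$ and
\[
\iota=\frac1I\int\frac{h^2}{P^2}dx,\qquad\tau=\frac1{|s|I}\int\frac{P'^2}{P^2}dx,\qquad b_0=\frac DC,\qquad b_1=\frac{MA}C,
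\]
\[
f_0=M+\tau+b_0(M\iota-\tau),\qquad f_1=1-b_1(M\iota-\tau).
\]
For $\hat Z_\pm$ we have $\beta=b_0\pm b_1$, $v=(1-\beta)P'$ and $Q=(M\mp1)hP+M\beta h^2$. Hence, for $Z=c_+\hat Z_++c_-\hat Z_-$ with arbitrary coefficients $c_\pm\in\mathbb C$,
\begin{equation}\label{G0}
\int G\,dx=I\,\Re\Big(\sum_\pm(b_0\pm b_1)\bar c_\pm\cdot\sum_\pm(f_0\mp f_1)c_\pm\Big).
\end{equation}
Finally, with the modified Bessel functions $K_0,K_1$, we set
\[
z=\frac{\kappa^3|\varrho|}2=\frac{2\kappa^2|A-B|N}C,\qquad\Xi=\frac{K_1(z)+K_0(z)}{K_1(z)-K_0(z)} .
\]

\begin{lemma}\label{lem:gain}
We have $C>0$, $\sgn\varrho=\sgn(2-\gamma)$, and
\begin{equation}\label{gain}
b_0f_0>\Xi^{\sgn\varrho}\,b_1f_1 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Reductions.} The function $\sqrt z e^zK_0(z)=\int_0^\infty e^{-t}(2t+t^2/z)^{-1/2}dt$ increases, so $K_1\leq(1+\frac1{2z})K_0$. The function $zK_1^2-(z+1)K_0^2$ has derivative $-(K_1-K_0)^2$ and vanishes at infinity, so it is positive. Therefore
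\begin{equation}\label{Xi}
1+4z\leq\Xi\leq(\sqrt z+\sqrt{z+1})^2\leq\tfrac32+\tfrac92z .
\end{equation}
If $\gamma>2$, then $\Gamma'\geq\Gamma'(e)$ on $[e,1]$, whence $N/\kappa^2\leq1/\Gamma'(e)\leq A$. If $\gamma<2$, these inequalities are reversed. By \eqref{rel}, $\sgn(B-A)=\sgn(2-\gamma)$.

Since $h^2g$ is convex, $hg$ decreases, and $hg\leq2/\gamma<9M^2$. As $P'^2\leq h^2Pg$ and $|s|>3M$, we get $\tau<3M$. The difference of the two sides of \eqref{gain} increases with $\iota$ and is affine in $\tau$. So, if $3\leq\iota_0\leq\iota$, it suffices to check it with $\iota_0$ in place of $\iota$, for $\tau=0$ and for $\tau=M\iota_0$. Given $C>0$, this means
\begin{align}
D\,(1+\iota_0D/C)&>\Xi^{\sgn\varrho}A\,(1-\iota_0M^2A/C),\label{i}\\
(1+\iota_0)D&>\Xi^{\sgn\varrho}A.\label{ii}
\end{align}
Write $\Gamma-M^2=(P-e)\Gamma_1(P)$. The number $\iota$ is the mean of $h/P$ for the measure $P^{-1}((P-e)\Gamma_1)^{-1/2}dP$. If $\Gamma_1$ were constant, this mean would be
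\begin{equation}\label{iota}
\frac1{2e}+\frac{\tan\theta}{2\theta}-1,\qquad\cos^2\theta=e,
\end{equation}
which exceeds $4.09$ when $e\leq1/8$.

\emph{The case $\gamma>2$.} Here $\kappa^2\geq0.88$, and $g\geq2/\gamma$ gives $e<1/8$. Since $\Gamma_1$ increases, $N\geq1-e>7/8$, and we may take $\iota_0=4$. Also $A>0$, so $C>0$ by \eqref{rel}.

As a function of $t=P/h$, $\Gamma$ is concave. Indeed $\Gamma_{ttt}=2(\gamma+1)t^{\gamma-2}(1+t)^{-\gamma-2}>0$, and $\Gamma_{tt}\to0$ at infinity. If we replace $\Gamma$ by its tangent line in $t$ at $P=e$, then $N$ decreases and $A$ increases. The resulting beta integrals give $A/N\leq3/((1-e)\Gamma'(e))$. Since $\Gamma'(e)\geq g(e)=M^2/e$, we obtain
\[
m:=M^2A/N\leq3/7 .
\]
Let $y=\kappa^2A/N$ and $c=C/N=(4+2y)/(\gamma+1)$. Then $1\leq y\leq4\gamma m$, so $c\leq(4+16m)/3<3.62$ and $c-4m\leq1+c/4$. By \eqref{Xi} and \eqref{rel},
\[
c\,\Xi\geq c+\frac{6(A-B)}N=\frac{(6\gamma-4)y+6\gamma-14}{\gamma+1}\geq\frac{8y-2}3 .
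\]
Thus $\theta:=C\Xi/A\geq0.88(8-2/y)/3\geq1.76$. Inequality \eqref{ii} reads $5(1-m)\theta>c$, which holds. Inequality \eqref{i} reads $\theta(1-m)(1+4(1-m)/c)>c-4m$, so it follows from
\[
\frac47\,\theta\Big(1+\frac{16}{7c}\Big)>1+\frac c4 .
\]
For $c\leq3$ the left side exceeds $1.77$. For $c\geq3$ we have $y\geq5/2$ and $\theta>2.1$, so it exceeds $1.95$. In both cases the inequality holds.

\emph{The case $\gamma=2-\eta$, $0<\eta\leq1/2$.} Here $0.12\leq M^2\leq0.152$, and $g\leq2/\gamma$ gives $e>1/9$. The inequality $e\leq1/8$ is equivalent to
\[
\frac{1-8^{1-\gamma}}{\gamma-1}\leq\frac78+\frac{49}8\,5^{-\gamma}.
\]
It holds because, by convexity, the left side is at most $0.875+0.84\eta$ and the right side is at least $1.12+0.39\eta$. Convexity in $\eta$ also gives $g(1/9)\leq1+\eta/2$, and then $\Gamma'(1/9)\leq19/16$ by \eqref{Gamma}. Since $\Gamma_1$ decreases,
\[
\frac{27}{28}\leq\frac{1-eg(e)}{1-e}\leq\Gamma_1\leq\frac{19}{16}.
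\]
Hence $N>0.79$, and by \eqref{iota} we may take $\iota_0=11/3$.

Let $\psi=g-\Gamma'=-Pg'\geq0$. We have $g=\sum g_nh^n$ with $g_n=2(\eta)_n/(n+2)!$, and $ng_n$ decreases for $n\geq1$. So $\psi$ is concave. Moreover
\[
\frac{\psi(e)}{\psi(1)}=6e\int_0^1\frac{\theta(1-\theta)\,d\theta}{(1-\theta+\theta e)^{1+\eta}}\leq\frac{8e}{(1+\sqrt e)^3}<\frac12,
\]
where we have used the value at $\eta=1/2$. Replacing $\Gamma_1$ by $\Gamma_1(e)$ and $\psi$ by its chord, we see that $\cI[\psi]$ is at most a positive multiple of $2\psi(e)-\psi(1)$. Thus $B=1+\cI[\psi]\leq1$.

Next, $g$ is log-convex, and $c:=|g'(e)|/g(e)\leq9\psi(e)\leq3\eta/2<1$. On $[e,1]$ we therefore have $hg/\Gamma'\leq(1-P)/(1-cP)$, with equality at $e$. So $hg/\Gamma'$ is maximal at $e$, and $C$ is at least this maximum. In particular $C>0$.

If $A\leq0$, then $D>0$ and \eqref{i}, \eqref{ii} are trivial. Otherwise $0<A<B\leq1$, $D\geq0.79-0.152A$, $\iota_0M^2\geq0.44$, and
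\[
\Xi\leq1.5+7.92\,(B-A)(D+0.152A)/C,\qquad C=B+D .
\]
Insert the last two bounds in \eqref{i}, \eqref{ii}, and divide by $D$. The resulting inequalities only become harder when $B$ increases or $D$ decreases. So we may take $B=1$ and $D=0.79-0.152A$, and then $1.638\leq C\leq1.79$. The right side of \eqref{ii} is at most $A(5.32-3.82A)<2$, while the left side exceeds $2.9$. The right side of \eqref{i} is at most
\[
A(1-0.245A)(5.32-3.82A).
\]
This cubic is below $1.56$ on $[0,0.8]$ and below $1.46$ on $[0.8,1]$. On the same intervals the left side of \eqref{i} exceeds $1.64$ and $1.54$, respectively.
\end{proof}

For small $\lambda$, equation \eqref{disp} at $P=1$ has two fast roots near $\pm\kappa$ and two slow roots $k_\pm=-\lambda/V_\pm+O(\lambda^3)$. The slow eigenvectors are $r_\pm=(1,k_\pm,k_\pm^2,-\lambda/k_\pm)$. We center the soliton at $x=0$, and we call a solution along it \emph{tempered} if it is $O(e^{\kappa|x|/4})$. Such a solution has the form
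\[
Y=\sum_{j=\pm}c_je^{k_jx}r_j+O(e^{-\kappa|x|/2}),
\]
with coefficients $c=c^l$ for $x<0$ and $c=c^r$ for $x>0$. Let $\sJ=\diag(1,-1)$.

\begin{lemma}\label{lem:scat}
For small $\lambda\neq0$ the tempered solutions form a plane. It has a basis which is analytic near $\lambda=0$ and reduces to $\hat Z_\pm$ at $\lambda=0$. Moreover $c^r=S(\lambda)c^l$, where
\[
S(\lambda)=\mathrm{Id}-\tfrac\lambda2\,\sJ\mathcal S+O(\lambda^2)
\]
and $\mathcal S$ is a real symmetric matrix with off-diagonal entry $\varrho$.
\end{lemma}
\begin{proof}
On each half-line the system is conjugate to its limit by a matrix $\mathrm{Id}+O(e^{-2\kappa|x|/3})$, analytic in $\lambda$ (the conjugation lemma of \cite{MZ}). So the solutions which are tempered at one end form an analytic bundle of rank 3. For small $\lambda\neq0$ the intersection of the two bundles has a constant dimension $n\geq2$, and it extends to $\lambda=0$ as an analytic bundle of rank $n$.

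Let $Y$ be an analytic section. At $\lambda=0$, $v$ is a multiple of $P'$. Hence $Q$ is analytic, and for $x\neq0$ so is $Z=Z^0+\lambda Z^1+\cdots$, with $Z^0$ constant. On a small circle about $\lambda=0$ we have $Q=O(h|Y|)$, and so $a_*=O(h|Y|)$ by \eqref{poly} and \eqref{coords}. Thus the Taylor coefficients of $a_*=[Z_0,Z]$ vanish at $x=\pm\infty$. By \eqref{canon}, $[Z_0,Z^0]=H(Z_0,Z^0)=0$. So $Z^0=\sum c_j\hat Z_j$, with $c=c^l=c^r$ at $\lambda=0$, and $n=2$.

As $|x|\to\infty$ we have $h/P'\to\sgn(x)/\kappa$. Since $V_+V_-=-\kappa^2$, \eqref{coords} gives, for $j=\pm$,
\[
[\hat Z_j,Z^1]=2j\Big(\partial_\lambda c_j-\frac{xc_j}{V_j}\Big)-\sgn(x)\sum_{k=\pm}\frac{\kappa c_k}{V_jV_k}+o(1).
\]
Integrating $[\hat Z_j,Z^1]'=-\ee(\hat Z_j,Z^0)$, we obtain the expansion of $S$, with
\[
\mathcal S_{jk}=\lim_{X\to\infty}\Big(\fp\int_{-X}^X\ee(\hat Z_j,\hat Z_k)dx-\frac{4X\delta_{jk}}{|V_j|}\Big)-\frac{2\kappa}{V_jV_k}.
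\]
For $j\ne k$ this is \eqref{varrho}.
\end{proof}

\subsection{Periodic waves}
Let $T(E,\lambda)$ be the monodromy matrix of \eqref{ev} along the periodic wave of energy $E$. In the variables $Z$ it equals $\mathrm{Id}-\lambda\mathcal V+O(\lambda^2)$, where $[\tilde Z,\mathcal VZ]=H(\tilde Z,Z)$ for constant $\tilde Z,Z$. The next lemma is the form in which we need the hyperbolicity of the modulation equations.

\begin{lemma}\label{lem:hyp}
For $0<E<E_*$, the form $H$ on constants has signature $(2,2)$, and $\mathcal V$ has four distinct real eigenvalues, two positive and two negative.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to an inequality.} For real affine functions $\varphi,\psi$ of $P$, let $\varphi\otimes\psi=(\psi(0)\varphi/M,\ \varphi\psi)$. This identifies the real vectors $Z$ with $2\times2$ tensors. The form $[Z,Z]$ vanishes on tensors of rank one, so it is a multiple of the determinant.

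Write $P=pe_2+qe_1$ with $p+q=1$, and put $\av x=px_2+qx_1$ for $x\in\mathbb R^2$. Operations on such pairs are componentwise. Let $\sigma_2=\sqrt{e_2}$, $\sigma_1=\pm\sqrt{e_1}$, and
\[
Z(x)=\av x\otimes\av{\sigma x}=x_1^2Z_{11}+x_1x_2Z_{12}+x_2^2Z_{22}.
\]
We claim that, for both signs of $\sigma_1$,
\begin{equation}\label{claim}
H(Z(x),Z(x))<0\qquad(x\neq0).
\end{equation}
Assume this. The form $H$ is positive on the span of $p\otimes q$ and $q\otimes p$, where $Q$ vanishes at $e_1$ and $e_2$. This span contains $Z_{12}$. Adding \eqref{claim} for $(x_1,\pm x_2)$, and using both signs of $\sigma_1$, we see that $H$ is negative on the span of $p\otimes p$ and $q\otimes q$. So $H$ has signature $(2,2)$.

The null vectors of $[\,,]$ in the span of the $Z_{ij}$ are the multiples of the $Z(x)$. By Finsler's lemma, $H-\zeta[\,,]$ is negative definite on this three-dimensional space for some real $\zeta$. Necessarily $\zeta[Z_{12},Z_{12}]>0$, and $[Z_{12},Z_{12}]$ changes sign with $\sigma_1$. Thus the negative index of $H-\zeta[\,,]$ is at least 3 for some positive and for some negative $\zeta$. It is 2 for $\zeta=0$ and for large $|\zeta|$. This gives the four eigenvalues.

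\emph{Step 2: an upper bound.} We have $R=M^2(P-e_1)(e_2-P)W/(e_1e_2)$, where $W=1-PK$ and $K(P)$ is a positive multiple of the second divided difference of $P^\gamma$ at $e_1,e_2,P$. The function $W$ decreases, and it is concave if $\gamma>2$. Let $c=\sigma_2x_1-\sigma_1x_2$. Since $\av{\sigma x}^2+pqc^2=P\av{x^2}$, the left side of \eqref{claim} is a positive multiple of $\fp\int_0^1\Psi\,(pq)^{-3/2}dp$, where
\[
\Psi=\frac{\av x^2}P\Big(\frac{\av{\sigma x}^2}{W^{3/2}}+\frac{pqc^2}{W^{1/2}}\Big)=\frac{\av x^2(\av{x^2}-pqc^2K)}{W^{3/2}} .
\]
This finite part vanishes for affine $\Psi$, and we may increase $\Psi$ while keeping its end values. In particular we may assume $x_1,x_2\geq0$ and $\sigma_1>0$. Put
\[
w_i=\sqrt{W(e_i)},\quad r=w_2/w_1,\quad\delta=w_1^2-w_2^2,\quad d=\sigma_2-\sigma_1,\quad\xi_i=x_i/w_i .
\]
Let $K_i=K(e_i)$. Define $K_*=0$ if $\gamma>2$, and $K_*=(p/K_2+q/K_1)^{-1}$ if $\gamma<2$. We show that
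\begin{equation}\label{Psi}
\Psi\leq\frac{\av x^2(\av{x^2}-pqc^2K_*)}{\av{w^2}^{1/2}\,U},\qquad U=\av{w^2}-\tfrac56pqK_*d^2,
\end{equation}
\begin{equation}\label{facts}
\delta\geq K_*d\,(pd+\tfrac53\sigma_1),\qquad\text{and}\qquad\sigma_2w_1-\sigma_1w_2\geq d\ \text{ if }\gamma<2 .
\end{equation}
Note that \eqref{facts} gives $U\geq w_2^2$. For $\gamma>2$ these statements are immediate. For $\gamma<2$, $K$ is proportional to
\[
\int_0^\infty\frac{t^\gamma\,dt}{(t+e_1)(t+e_2)(t+P)} .
\]
So $1/K$ is concave and $K\leq K_*$. We may replace $K$ by $K_*$, since the first expression for $\Psi$ decreases with $W$. The ratio $k=K_1/K_2>1$ decreases with $\gamma$, so it is at most its value $(2\sigma_2+\sigma_1)/(\sigma_2+2\sigma_1)\leq\sigma_2/\sigma_1$ at $\gamma=3/2$. Substituting this value gives
\[
(e_2-ke_1)\Big(1-\frac1k\Big)\leq\frac59d^2,\qquad e_2-ke_1\geq d\Big(d+\frac53\sigma_1\Big),\qquad\frac{e_2}k-e_1\geq\frac53d\sigma_1 .
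\]
Now $1-PK_*=\av{w^2}-pqK_*(e_2-ke_1)(1-1/k)$, and \eqref{Psi} follows from the convexity of $t^{3/2}$. The first part of \eqref{facts} follows from $\delta/K_*=p(e_2-ke_1)+q(e_2/k-e_1)$. The second follows from $1-w_i=e_iK_i/(1+w_i)$ and $k\leq\sigma_2/\sigma_1$.

\emph{Step 3: the case $\xi_2\geq\xi_1$.} Let $\{\xi\}=\av{w\xi}/\av w$. It suffices to prove
\begin{equation}\label{chord}
\{\xi^2\}\big(\av{x^2}-pqc^2K_*\big)\leq U\{\xi^4\}.
\end{equation}
Indeed, since $\{\xi\}^2\leq\{\xi^2\}$ and $\av w<\av{w^2}^{1/2}$, \eqref{Psi} then gives $\Psi<\av{w\xi^4}$ for $0<p<1$. The right side is affine and has the same end values as $\Psi$.

By homogeneity and continuity we take $\xi_1=1$. Write $\{\xi^2\}=1+n$. Then $\{\xi^4\}=(1+n)^2+n^2q/(pr)$ and $\av{x^2}-pqc^2K_*=(1+n)U+pqX$, where
\[
X=K_*\big(\tfrac56d^2(1+n)-c^2\big)-\frac{(\xi_2^2-1)w_2\delta}{\av w(1+r)} .
\]
If $\gamma>2$, then $X\leq0$ and \eqref{chord} holds. If $\gamma<2$, then $(\xi_2-1)\sigma_1w_2\geq d-c$ by \eqref{facts}, so the last fraction is at least $K_*(d^2n/(1+r)+\frac53d(d-c))$. As $c^2+\frac53d(d-c)\geq\frac{35}{36}d^2$, we get
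\[
X\leq K_*d^2\Big(\varepsilon n-\frac5{36}\Big),\qquad\varepsilon=\frac56-\frac1{1+r}\leq\frac13 .
\]
We may assume $\varepsilon>0$. Then $(1+n)(\varepsilon n-\frac5{36})\leq2\varepsilon n^2$ and $2\varepsilon(1-r^2)=(5r-1)(1-r)/3\leq r$. Hence
\[
(1+n)pqX\leq2\varepsilon\delta\,n^2q\leq w_2^2\,n^2q/r\leq Un^2q/(pr),
\]
which is \eqref{chord}.

\emph{Step 4: the case $\xi_2\leq\xi_1$.} If $\gamma<2$, then $c^2\geq d^2\xi_1^2\geq d^2\av{x^2}/\av{w^2}$. So for all $\gamma$, \eqref{Psi} gives $\Psi\leq\av x^2\av{x^2}\av{w^2}^{-3/2}$. Let $\Omega=r^{-2}$, and let $A_2$ and $A_1$ be the integrals of $p$ and $q$ against $(pq)^{-1/2}(p+\Omega q)^{-3/2}dp$. By differentiating $(p/q)^{\pm1/2}(p+\Omega q)^{-1/2}$, we find that the finite part of our upper bound is a positive multiple of
\begin{equation}\label{quartic}
-\Omega(2A_2+A_1)x_2^4+2A_2x_2^3x_1+(A_1+A_2)x_1^2x_2^2+2A_1x_2x_1^3-\Omega^{-1}(A_2+2A_1)x_1^4 .
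\end{equation}
We have $\partial_\Omega A_2=(A_1-A_2)/(2\Omega-2)$, by parts, and $\partial_\Omega A_2+\Omega\partial_\Omega A_1=-\frac32A_1$. So $a=A_2/A_1$ satisfies
\[
\Omega\,\partial_\Omega\ln a=1-\frac{a-\Omega/a}{2(\Omega-1)},\qquad a(1)=1 .
\]
The right side is at least $3/4$ whenever $a\leq\Omega^{3/4}$. Therefore $a\geq y^3$, where $y=\Omega^{1/4}>1$.

We may assume $x_2\neq0$. Let $t=\xi_1^2/\xi_2^2$. Divide \eqref{quartic} by $-A_1x_1^2x_2^2$ and use $2\sqrt t\leq1+t$. The coefficient of $a$ is at least $t+1/t-2\geq0$, so the quotient is at least
\[
(y^3-y^2+2)\,t+(2y^3-y+1)/t-(1+y+y^2+y^3).
\]
This is positive, because
\begin{multline*}
4(y^3-y^2+2)(2y^3-y+1)-(1+y+y^2+y^3)^2\\
=(y-1)^2(7y^4+4y^3-6y^2+4y+7)>0 .
\end{multline*}
This proves \eqref{claim}.
\end{proof}

We need a conclusion which is uniform up to both edges of the family. For $\omega_0,\delta>0$ let
\[
\mathbb D=\{\lambda:\ |\lambda-i\omega_0|<\delta,\ \Re\lambda>0\}.
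\]

\begin{lemma}\label{lem:stab}
For every sufficiently small $\omega_0>0$ there is $\delta>0$ such that, for $\lambda\in\mathbb D$, system \eqref{ev} has no nonzero bounded solution along any inviscid orbit in $\mathcal K$.
\end{lemma}
\begin{proof}
For the equilibria this follows from \eqref{disp}. A bounded solution along the soliton has $c_+^l=c_-^r=0$, so it vanishes by Lemma~\ref{lem:scat}. For periodic waves we must exclude Bloch solutions, that is, solutions with a multiplier $e^{i\xi}$, $|\xi|\leq\pi$.

\emph{Small $E$.} We count negative Krein signatures, as in \cite{HK}. By \eqref{canon}, two Bloch solutions with the same $\xi$ satisfy
\begin{equation}\label{orth}
(\bar\lambda_1+\lambda_2)H(Z_1,Z_2)=0 .
\end{equation}
Suppose that $H$ is negative on a plane spanned by two Bloch solutions with exponent $\xi$ and imaginary spectral parameters. Let $Z$ be a Bloch solution with the same $\xi$ and $\Re\lambda>0$. By \eqref{orth}, it is $H$-null and $H$-orthogonal to the plane. The form $H$ is positive on pairs $(\phi,Q)$ for which $Q$ vanishes at both extrema of $P$. So there is $\tilde Z$ in the plane such that $Z+\tilde Z$ is such a pair. Then $0\leq H(Z+\tilde Z,Z+\tilde Z)=H(\tilde Z,\tilde Z)$, which forces $\tilde Z=0$ and $Z=0$.

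For $\xi=0$, Lemma~\ref{lem:hyp} provides such a plane. For $\xi\neq0$ we put $\lambda=\sqrt E\,\xi\Lambda$, with $\Lambda$ bounded, and $a_*=\sqrt E\,b$. We integrate \eqref{canon} in the $P$-plane along both sides of $[e_1,e_2]$, turning around $e_1$ on a fixed circle and around $e_2$ on a circle of radius $(1-e_2)/2$. On this contour $|R|\asymp|h|^2$ and $|h|\geq c\sqrt E$. In the basis $Z_0,Z_\pm,\sqrt EZ_*$, the entries of $\ee$ are bounded by the products of the weights $|h|,1,\sqrt E/|h|$. So $a_\pm$ vary by $O(|\xi|\sqrt EL)$ over a period.

As $E\to0$, the monodromy in these variables, based at $h=E^{1/4}$, therefore tends to a block triangular matrix. Its block for $a_\pm$ is the identity. Its block for $(a_0,b)$ is the product of the shears $b\mapsto b-\xi\Lambda H_0a_0$ and $a_0\mapsto a_0-\xi\Lambda H_*b$, which come from $h\asymp1$ and $h\asymp\sqrt E$. Here $H_0<0$ is the value of $H(Z_0,Z_0)$ on the soliton, and
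\begin{equation}\label{Hstar}
H_*=\lim_{E\to0}E\fp\oint\frac{dx}R=2\fp\int_{\sqrt2/\kappa}^\infty\frac{dy}{(\kappa^2y^2-2)^{3/2}}=-\frac1\kappa .
\end{equation}
The convergence holds for $(T-e^{i\xi})/\xi$, uniformly in $\xi$. The determinant of the limit is a nonzero multiple of $H_0H_*\Lambda^2+4\xi^{-2}\sin^2(\xi/2)$. For $E\leq E_0$, with $E_0$ independent of $\xi$, we thus obtain Bloch solutions at two distinct values of $\lambda$. When normalized they have $a_\pm=O(\sqrt EL)$, so
\[
H(Z,Z)=H_0|a_0|^2+H_*|b|^2+o(1)<0 .
\]
By \eqref{orth} both values are imaginary and the two solutions are orthogonal. They span the required plane.

\emph{The range $E_0\leq E\leq E_*$.} The period and $T$ extend continuously to $E_*$. For $E<E_*$ the function
\[
\lambda^{-4}e^{2\lambda\zeta}\det\big(T(E,\lambda)-e^{-\lambda\zeta}\big)
\]
is entire, and it equals $\det(\zeta-\mathcal V)$ at $\lambda=0$. By Cauchy's formula it extends continuously to $E_*$. It is real for real arguments. It is even in $\lambda$, because $\det T=1$ and, by reflection, $T(E,-\lambda)$ is similar to $T(E,\lambda)^{-1}$. For small $\lambda$ it has four bounded roots $\zeta_j$, and the multipliers are $e^{-\lambda\zeta_j}$.

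At $E=E_*$, equation \eqref{disp} with $k=i\xi$ reads $i\lambda=\Omega_\pm(\xi)=\xi(5M\pm\sqrt{c_-^2+\xi^2})$, where $c_-$ is the upstream sound speed. Two roots tend to $L/(5M\pm c_-)>0$ as $\lambda\to0$. The other two come from the zeros $\pm\xi_0=\pm2\pi/L$ of $\Omega_-$. They equal $L/\Omega_-'(\xi_0)\pm ic_1\lambda+O(\lambda^2)$. Here $\Omega_-'(\xi_0)<0$, and $c_1$ is real and nonzero because $\Omega_-''(\xi_0)\neq0$.

The squared difference of the two roots with negative real part is analytic in $\lambda^2$ and continuous in $E$. It is positive at $\lambda=0$ for $E<E_*$, by Lemma~\ref{lem:hyp}. Its derivative in $\lambda^2$ is negative near $(E_*,0)$. So at $\lambda=i\omega$ it is at least $c\omega^2$, uniformly in $E$. Consequently, for small $\omega\neq0$, the four roots are real and simple, and $\partial_\lambda(\lambda\zeta_j)=\zeta_j+O(\omega)\neq0$. By compactness, $\Re(\lambda\zeta_j)\neq0$ on $\mathbb D$ if $\delta$ is small.
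\end{proof}

\section{Point spectrum for a profile}\label{sec:point}

\subsection{Trapped sound waves}
For $\lambda=i\omega$, let $\cG=\oint G\,dx$, a Hermitian form on the inviscid solutions along a periodic wave. For $t\in SU(1,1)$, the matrix
\[
K=\frac1{2i}\,\sJ(t-t^{-1})
\]
is Hermitian, $t^*Kt=K$, and $\det K=1-(\tr t)^2/4$. If $|\tr t|<2$, we choose eigenvectors with $tu_\pm=e^{\pm i\vartheta}u_\pm$ and $u_\pm^*\sJ u_\pm=\pm1$. For $a=p_+u_++p_-u_-$ we then have
\begin{equation}\label{JK}
a^*\sJ a=|p_+|^2-|p_-|^2,\qquad a^*Ka=\sin\vartheta\,(|p_+|^2+|p_-|^2).
\end{equation}

\begin{lemma}\label{lem:cavity}
For every sufficiently small $\omega_0>0$ there is a compact interval $\cJ\subset(0,E_*)$ such that the following holds for $E\in\cJ$, $\lambda$ near $i\omega_0$ and $\omega$ near $\omega_0$.

\emph{(a)} In a basis which is smooth in $E$ and analytic in $\lambda$, $T$ is block diagonal, with blocks of sizes $1,2,1$ whose spectra have strictly decreasing moduli. The middle block is a multiple of a matrix $t$ with $\det t=1$. For $\lambda=i\omega$ we have $[Z,Z]=2a^*\sJ a$ in the coordinates $a$ of the middle plane, and $t\in SU(1,1)$.

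\emph{(b)} For $\lambda=i\omega$, there are $E'<E''$ in the interior of $\cJ$ such that $|\tr t|<2$ on $(E',E'')$, $|\tr t|>2$ outside $[E',E'']$, and $\partial_E\tr t\neq0$ at $E'$ and $E''$.

\emph{(c)} The following two numbers are positive:
\[
\mathfrak t=-2\int_{E'}^{E''}\partial_\omega\vartheta\,\frac{dE}{\cA},\qquad
\mathfrak g=\frac12\int_{E'}^{E''}\big(\cG(u_+)+\cG(u_-)\big)\frac{dE}{\cA}.
\]
\end{lemma}
\begin{proof}
We let $L\to\infty$ with $|\lambda|\asymp1/L$. By Lemma~\ref{lem:scat}, a solution along the soliton which decays at the fast rate at one end grows at the fast rate at the other. Its leading coefficient there is analytic in $\lambda$, so it is bounded below by a power of $|\lambda|$. These two solutions and the tempered ones form a fundamental matrix $U(x)\diag(e^{k_jx})$. Here $U^{\pm1}$ are bounded by a power of $L$, $U$ converges exponentially at both ends, and $U(-\infty)^{-1}U(+\infty)$ is block diagonal, with middle block $S$.

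On $|x|\leq L/2$ the periodic wave differs from the soliton by $O(e^{-\theta L})$ for some $\theta>0$, and the same bound holds for its derivative in $L$. In the variables $U^{-1}Y$, the periodic system is therefore an exponentially small perturbation of $\diag(k_j)$, with one block diagonal jump per period. The outer exponents are close to $\pm\kappa$ and the middle ones are $O(1/L)$. By roughness of dichotomies \cite{Coppel}, the splitting persists. The middle solutions are exponentially close to tempered solutions, and the middle block is
\[
\Delta S\Delta+O(e^{-\theta L}),\qquad\Delta=\diag(e^{k_\pm L/2}),
\]
with a smaller $\theta$ and the same bound for the $L$-derivative of the error.

For $\lambda=i\omega$ the modes $r_\pm$ are orthogonal for $[\,,]$, with values $\pm2+O(\omega^2)$. After a diagonal rescaling and an exponentially small change of basis we get (a), and
\[
t=\begin{pmatrix}\sqrt{1+|r|^2}\,e^{-i\psi}&-ir\\ i\bar r&\sqrt{1+|r|^2}\,e^{i\psi}\end{pmatrix},\qquad r=\frac\omega2\big(\varrho+O(\omega)\big).
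\]
Since $k_+-k_-=-2\lambda/\kappa^2+O(\lambda^3)$, we have $\psi=\omega(L/\kappa^2+O(1))$ and $\partial_L\psi=\omega(\kappa^{-2}+o(1))$. The derivative $\partial_Lr$ is exponentially small. Let $\cJ$ be the interval on which $2\pi\leq\psi\leq3\pi$ for $\omega=\omega_0$. Since $\varrho\neq0$, (b) follows.

With $p=\sqrt{1+|r|^2}\sin\psi$, \eqref{JK} gives
\begin{equation}\label{uu}
u_+u_+^*+u_-u_-^*=\sin\vartheta\,K^{-1}=\frac1{\sqrt{p^2-|r|^2}}\begin{pmatrix}p&-r\\-\bar r&p\end{pmatrix}.
\end{equation}
So the integrands in (c) have inverse square root singularities, and the integrals depend continuously on $\omega$. By Cauchy's estimate, $-\sJ t^{-1}\partial_\lambda t=\kappa^{-2}L\,\mathrm{Id}+O(1)$. The trace of this matrix against \eqref{uu} is $-2\partial_\omega\vartheta$. Thus $\mathfrak t>0$.

By the analyticity in Lemma~\ref{lem:scat}, normalized tempered solutions satisfy
\[
Q=O(e^{-\theta|x|}),\qquad v=O(\omega+e^{-\theta|x|}),\qquad\Im(\bar vv')=O(\omega^3+\omega e^{-\theta|x|}).
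\]
By \eqref{Greg}, $G=O(\omega^2+e^{-\theta|x|})$. As $\omega^2L\to0$, $\cG(a)$ is given by \eqref{G0} up to $o(|a|^2)$, with $c=\diag(e^{-i\psi/2},e^{i\psi/2})a$.

Next, $dL/dE=\fp\oint P^2R^{-1}dx$, so $d\ln E/dL\to-\kappa$ as in \eqref{Hstar}. Also $\cA$ has a positive limit at $E=0$. Put $l=L-L(E'')$. For fixed $l$ we have $\psi\to2\pi$, $E/E''\to e^{-\kappa l}$, and $2p/\omega\to|\varrho|+2l/\kappa^2=:|\varrho|\cosh y$. The matrix \eqref{uu} is $O(1+\mathrm{dist}^{-1/2})$, where $\mathrm{dist}$ is the distance in $L$ to the ends of the band. So we may pass to the limit in the integral. We find that $\mathfrak g/E''$ tends to a positive multiple of
\begin{multline*}
\int_0^\infty\big((b_0f_0-b_1f_1)\cosh y-\sgn\varrho\,(b_0f_0+b_1f_1)\big)e^{-z\cosh y}dy\\
=b_0f_0\big(K_1(z)-\sgn\varrho\,K_0(z)\big)-b_1f_1\big(K_1(z)+\sgn\varrho\,K_0(z)\big).
\end{multline*}
This is positive by \eqref{gain}.
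\end{proof}

We now fix $\omega_0$ and $\mathbb D$ as in Lemmas~\ref{lem:stab} and~\ref{lem:cavity}. We take them so small that the roots of \eqref{disp} are simple on $\overline{\mathbb D}$ at both end states. From here on only $\nu$ tends to zero.

Let $T_n(\lambda)$ be the transfer matrix of \eqref{ev} along the profile from $x_n$ to $x_{n+1}$. On compact subsets of $(0,E_*)$ it is a smooth function of $(E_n,\nu)$, analytic in $\lambda$, which equals $T(E_n,\lambda)$ at $\nu=0$. Let $\mathsf r(E,\lambda)$ be the spectral radius of $\wedge^2T(E,\lambda)$. Group the factors in long blocks of fixed length, and use \eqref{drift} and Gelfand's formula. For every compact interval $\cJ'\subset(0,E_*)$ we get
\begin{equation}\label{gelfand}
\nu\ln\Big\|\wedge^2\prod_{E_n\in\cJ'}T_n\Big\|\leq\int_{\cJ'}\ln\mathsf r\,\frac{dE}\cA+o(1),
\end{equation}
uniformly in $\lambda\in\mathbb D$. At a resonance of the cavity this bound improves.

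\begin{lemma}\label{lem:res}
There are $c_0>0$, an interval $\mathcal O$ around $\omega_0$ and a compact set $\mathcal R\subset\{\Re\Lambda>0\}$ with the following property. For small $\nu$ and every $\omega\in\mathcal O$ there is $\lambda\in i\omega+\nu\mathcal R$ such that
\[
\nu\ln\Big\|\wedge^2\prod_{E_n\in\cJ}T_n(\lambda)\Big\|\leq\int_{\cJ}\ln\mathsf r\,\frac{dE}\cA-c_0 .
\]
\end{lemma}
\begin{proof}
Let $\lambda=i\omega+\nu\Lambda$, with $\Lambda$ in a large fixed disk. All estimates are uniform in $\Lambda$ and in $\omega$ near $\omega_0$.

\emph{Reduction to the middle block.} We write $T_n$ in the variables $Z$, in the basis of Lemma~\ref{lem:cavity}(a) transported to the section $P=1/5$. Its off-diagonal blocks are $O(\nu)$. Since the moduli are separated, we can remove them, to first order by a Sylvester equation and then exactly by a contraction. The change of basis is analytic in $\lambda$, and it differs from the identity by an off-diagonal term of order $\nu$ and by $O(\nu^2)$. For $\Lambda=0$ the middle plane of $T$ is $[\,,]$-orthogonal to the outer eigenvectors. So on the new middle plane $[Z,Z]=2a^*\sJ a+O(\nu^2|a|^2)$.

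Let $t_n$ be the new middle block, normalized to have determinant one. Then
\[
t_n=t(E_n)+\nu\big(t^1(E_n)+\Lambda\,\partial_\lambda t(E_n)\big)+O(\nu^2),
\]
with $t^1$ smooth and $t$ evaluated at $i\omega$. For $\Lambda=0$, \eqref{flux} gives
\begin{equation}\label{dflux}
t_n^*\sJ t_n-\sJ=\nu\big(\cG(E_n)+\gamma_n\sJ\big)+O(\nu^2).
\end{equation}
The bounded real numbers $\gamma_n$ come from the normalization.

Let $a_n$ be the solution of $a_{n+1}=t_na_n$ which starts, at the first index with $E_n\in\cJ$, from the expanding eigenvector of $t$. Let $\tilde a_n$ be the solution which ends, at the last index, with the contracting eigenvector. We look for a value of $\Lambda$ at which they are parallel.

\emph{The turning points.} At $E''$ we have $\partial_E\det K\neq0$. So $t$ is a Jordan block, $K$ has rank one, its kernel is spanned by the eigenvector $u$ of $t$, and $u^*\partial_EK\,u\neq0$. The increment of $a_n^*K(E_n)a_n$ is $\nu$ times a bounded Hermitian form in $a_n$. At $E''$ and $\nu=0$, the value of this form on $u$ is $-\cA\,u^*\partial_EK\,u$, whatever $\Lambda$ is.

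In Jordan coordinates $(y_1,y_2)$, the form $K^1=\Re(\bar y_1y_2)$ has increment $|y_2|^2$ under $t(E'')$. So, for a suitable sign and a large constant $C$, the increments of $\pm K+C\nu K^1$ along $a_n$ are at least $c\nu|a_n|^2$ when $|E_n-E''|\leq\eta_0$. We sum from $E''+\eta_0$ to $E''-\eta$, where $0<\eta<\eta_0$. The initial term is exponentially small compared with the sum, since $a_n$ grows exponentially where $|\tr t|>2$. At the final index, \eqref{JK} gives
\[
\big||p_+|^2-|p_-|^2\big|\leq C\nu\sum|a_n|^2\leq\big(C\sqrt\eta+o(1)\big)\big(|p_+|^2+|p_-|^2\big).
\]
Here the first inequality holds because the increments of $a_n^*\sJ a_n$ are $O(\nu|a_n|^2)$. Thus $|p_+/p_-|=1+O(\sqrt\eta)+o(1)$. The same holds for $\tilde a_n$ at $E'+\eta$.

\emph{The band.} On $[E'+\eta,E''-\eta]$ the eigenvalues of $t$ are distinct. A change of basis $\mathrm{Id}+O(\nu)$ makes the recursion for $p_\pm$ diagonal up to $O(\nu^2)$. The frames $u_\pm$ are $\sJ$-orthonormal, so by \eqref{dflux} one step multiplies $|p_+/p_-|$ by
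\[
1+\tfrac\nu2\big(\cG(u_+)+\cG(u_-)\big)+O(\nu^2)
\]
when $\Lambda=0$. The dependence on $\Lambda$ contributes the factor $1+2\nu\Lambda\,\partial_\omega\vartheta+O(\nu^2)$ to $p_+/p_-$. We sum by \eqref{drift}, and let first $\nu$ and then $\eta$ tend to zero. It follows that $a_n$ and $\tilde a_n$ are parallel exactly when $F_\nu(\Lambda)=1$, where $F_\nu$ is analytic and
\[
\ln|F_\nu(\Lambda)|=\mathfrak g-\mathfrak t\,\Re\Lambda+o(1).
\]
On a smaller disk, $\ln F_\nu=\mathfrak g-\mathfrak t\Lambda+i\theta_\nu+o(1)$ with $|\theta_\nu|\leq\pi$. By Rouch\'e's theorem there is a solution $\Lambda=(\mathfrak g+i\theta_\nu)/\mathfrak t+o(1)$. By Lemma~\ref{lem:cavity}(c) it lies in a fixed compact subset of the right half-plane.

\emph{The norm.} Write $\prod t_n=\Pi_3\Pi_2\Pi_1$, where $\Pi_1$ and $\Pi_3$ correspond to fixed closed intervals at the two ends of $\cJ$ on which $|\tr t|>2$. Let $h_i$ be the integral, against $dE/\cA$, of the logarithm of the spectral radius of $t$ over the $i$-th interval. Then $h_1,h_3>0$. The following bounds hold up to factors $e^{o(1/\nu)}$.

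We have $\|\Pi_i\|\leq e^{h_i/\nu}$. The matrix $\Pi_1$ expands $a_n$ by $e^{h_1/\nu}$ and has determinant one. So it is within $e^{-h_1/\nu}$ of a matrix of rank one with range along $a_n$. At the resonance, $\Pi_3$ contracts this solution by $e^{-h_3/\nu}$. Hence
\[
\nu\ln\Big\|\prod t_n\Big\|\leq h_1+h_2+h_3-2\min(h_1,h_3)+o(1).
\]
The dominant block of $\wedge^2\prod T_n$ is the product of the first and the middle blocks, and the other blocks have strictly smaller exponents. The lemma follows.
\end{proof}

\subsection{The Evans function}
For $\lambda\in\mathbb D$, let $k^-$ be the sum of the two unstable exponents at $-\infty$, and let $k^+$ be the sum of the two stable exponents at $+\infty$. Let $r^\pm$ be the wedge products of the corresponding eigenvectors. They can be chosen analytic in $\lambda$, with $|r^\pm|\asymp1$ uniformly for small $\mu$. Let $Y^\pm$ be the solutions of the second exterior power of \eqref{ev} with $e^{-k^\pm x}Y^\pm\to r^\pm$ as $x\to\pm\infty$. The Evans function
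\[
\mathscr D(\lambda)=Y^-(0)\wedge Y^+(0)
\]
is analytic in $\mathbb D$, and its zeros are eigenvalues of $\mathcal L$. With $k^-$ evaluated at $\mu=0$, we set
\[
\Theta(\lambda)=\int_0^{E_*}\big(\ln\mathsf r(E,\lambda)-L(E)\,\Re k^-(\lambda)\big)\frac{dE}{\cA(E)} .
\]
The integrand is $O(|\ln E|)$ near $0$ and $O((E_*-E)^{-1/2})$ near $E_*$. By Lemma~\ref{lem:stab}, exactly two multipliers lie outside the unit circle for every $E$. So $\Theta$ is harmonic in $\mathbb D$.

\begin{lemma}\label{lem:evans}
As $\nu\to0$, we have $\nu\ln|\mathscr D|\leq\Theta+o(1)$ uniformly in $\mathbb D$, and $\nu\ln|\mathscr D|\leq\Theta-c_0+o(1)$ at the points given by Lemma~\ref{lem:res}. At each fixed point of $\mathbb D$, $\nu\ln|\mathscr D|\to\Theta$.
\end{lemma}
\begin{proof}
The exponents $k^\pm$ have extremal real parts, and the limit matrices are uniformly diagonalizable. So the Volterra equations for $Y^\pm$ give $|Y^+(0)|\asymp1$ and
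\[
|e^{-k^-x}Y^-(x)|\leq C\exp\Big(C\int_{-\infty}^x\big(|P-P^-|+|P'|\big)\Big).
\]
We use this bound where $E\geq E_*-\eta$, then \eqref{gelfand} where $\eta\leq E\leq E_*-\eta$, and Gronwall's inequality where $E\leq\eta$. Letting $\eta\to0$ and using \eqref{edges}, we get the first estimate. For the second we use Lemma~\ref{lem:res} on $\cJ$.

Now fix $\lambda\in\mathbb D$. A linear skew-product flow over a compact chain recurrent base has an exponential dichotomy if it has no nonzero bounded solution \cite{Sel,SS}. By Lemma~\ref{lem:stab} this applies to the inviscid flow on $\mathcal K$. On intervals of fixed length, the profile is $o(1)$-close to inviscid orbits, so the invariant cone fields persist. Hence \eqref{ev} has a dichotomy on $\mathbb R$ along the profile, and its projections are $o(1)$-close to the inviscid ones at the same point of $\mathcal K$.

It follows that $|\mathscr D|\asymp|Y^-(0)|$, and that $|Y^-(x_{n+1})|/|Y^-(x_n)|=\mathsf r(E_n,\lambda)+o(1)$ for $\eta\leq E_n\leq E_*-\eta$. Where $E\geq E_*-\eta$, the direction of $Y^-$ is close to that of $r^-$. There the $r^-$-component of $e^{-k^-x}Y^-$ has logarithmic derivative $O(|P-P^-|+|P'|)$. Together with \eqref{edges}, this gives the lower bound.
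\end{proof}

\subsection{Instability}
\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem:evans} there are $\varepsilon_\nu\to0$ such that
\[
\Phi=\Theta+\varepsilon_\nu-\nu\ln|\mathscr D|
\]
is nonnegative in $\mathbb D$, and is at least $c_0$ at the points given by Lemma~\ref{lem:res}. The function $\Phi$ is superharmonic, and it is harmonic away from the zeros of $\mathscr D$. At a fixed $\lambda_1\in\mathbb D$ we have $\Phi(\lambda_1)\to0$.

Choose an open rectangle $\mathcal B$, with compact closure in the right half-plane, which contains $\mathcal R$ and the segment $[1-i,1+i]$. We may assume $|\omega-\omega_0|\leq\delta/2$ on $\mathcal O$. Take at least $c/\nu$ points $\omega_j\in\mathcal O$ such that the boxes $i\omega_j+\nu\mathcal B$ are disjoint.

If a box contains no zero of $\mathscr D$, Harnack's inequality gives $\Phi\geq c_1>0$ on the segment $i\omega_j+\nu[1-i,1+i]$. Suppose that there are $n$ such boxes. In the domain $\mathbb D\cap\{\Re\lambda>\nu\}$, these segments have harmonic measure at least $c_2n\nu$ as seen from $\lambda_1$. By the minimum principle,
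\[
c_1c_2\,n\nu\leq\Phi(\lambda_1)\to0 .
\]
So all but $o(1/\nu)$ of the boxes contain an eigenvalue. Since $\nu=|s|\mu$, the theorem is proved.
\end{proof}

\begin{corollary}\label{cor}
The profiles in Theorem~\ref{main} are orbitally unstable for \eqref{sys2}. That is, there are arbitrarily small perturbations in $H^2\times H^1$ for which the solution leaves a fixed $H^2\times H^1$ neighborhood of the set of translates of the profile.
\end{corollary}
\begin{proof}
The principal part of \eqref{sys2} acts on $(\rho_x,m)$ as $\left(\begin{smallmatrix}0&-1\\1&\mu\end{smallmatrix}\right)\partial_x^2$, and this matrix has eigenvalues with positive real part. So $\mathcal L$ generates an analytic semigroup on $X=H^1\times L^2$, with $X^{1/2}=H^2\times H^1$. The nonlinear remainder is a smooth map, of quadratic order, from a ball of $X^{1/2}$ to $X$. The spectrum in $\{\Re\lambda>0\}$ is discrete and nonempty.

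The unstable manifold construction \cite[Theorem 5.1.3 and its proof]{Henry} then gives a nonstationary solution, defined for $t\leq0$, which tends to the profile as $t\to-\infty$. At some time it lies outside the closed set of translates of the profile. Its values at earlier times are the required data.
\end{proof}

\begin{remark}
The density ratio $5$ was chosen so that \eqref{subsonic} and Lemma~\ref{lem:gain} can be checked by hand. The proof applies to every Lax shock with subsonic end states for which the conclusions of Lemma~\ref{lem:gain} hold. This is an open condition.
\end{remark}

\begin{remark}
For $\gamma=2$ we have $g\equiv1$ and $\varrho=0$, in agreement with the fact that the solitons of the cubic Schr\"odinger equation are reflectionless. We do not decide this case. We also leave open the range $1\leq\gamma<3/2$, where Lemmas~\ref{lem:gain} and~\ref{lem:hyp} would need other estimates. Finally, our profiles have small $\mu/k$, so they lie outside the viscosity-dominated range in which stability was tested in \cite{LMZ,LMZ2}.
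\end{remark}

\end{document}
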